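\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem*{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
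\newcommand{\bU}{\mathbf{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Lifting varieties of unseparated flags via quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective homogeneous variety $G/P$ in characteristic $p$ with non-reduced stabiliser may have no lift to characteristic zero as a scheme. We show that, for $p>3$, every such variety of Picard number two lifts, with any polarisation, to a noncommutative projective scheme of finite homological dimension in the sense of Artin and Zhang. The same holds in any Picard number when $P$ involves only two Frobenius kernels. The lifts are constructed from quantum groups at roots of unity of $p$-power order. For $G=\SL_n$ and Picard number two, we determine the least ramification over which a noncommutative lift exists. We also show that the failure of Kodaira vanishing on these varieties can persist in characteristic zero.
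\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}\label{background}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a simply connected semisimple group with a Borel subgroup $B$. The stabiliser of a point on a projective homogeneous $G_k$-variety need not be reduced. For $p>3$ the possible stabilisers were classified by Wenzel \cite{Wenzel} and by Haboush and Lauritzen \cite{HL}. Write $P^\alpha\supseteq B$ for the maximal reduced parabolic subgroup attached to a simple root $\alpha$, and $G_r$ for the $r$-th Frobenius kernel. Then every subgroup scheme containing $B$ has the form
\begin{equation}\label{parabolic}
P=\bigcap_{\alpha\in\Sigma}G_{r_\alpha}P^\alpha
\end{equation}
for a set $\Sigma$ of simple roots and integers $r_\alpha\geq 0$, which we call the \emph{heights} of $P$. The variety $G_k/P$ is smooth and projective, of Picard number $|\Sigma|$. If all heights are equal, it is an ordinary flag variety. The others are known as \emph{varieties of unseparated flags}.

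These varieties are a standard source of phenomena that do not occur in characteristic zero. Lauritzen and Rao \cite{LR} found counterexamples to Kodaira vanishing among them, and Totaro \cite{Totaro} found Fano counterexamples. Accordingly they need not lift to characteristic zero. Zdanowicz proved the following strong form of this.

\begin{thm}[{\cite[Theorem 6.5]{Zdanowicz}}]
For $2\leq a\leq n-2$, the projectivisation of the Frobenius pullback of the tautological bundle on $\Gr(a,n)$ does not lift to any ring in which $p\neq0$.
\end{thm}

The non-reduced parabolic subgroups themselves do not lift modulo $p^2$ either, see \cite[Section 4.1]{Sotto}.

The lifting problem can also be posed in noncommutative geometry, where one tries to lift the homogeneous coordinate ring, the structure sheaf, or the category of sheaves, without asking for commutativity. Moore \cite{Moore} recently compared lifts of a variety $X$ with lifts of its derived category. For $p\neq2$ he showed that a commutative lift extends across a square-zero extension whenever its category does. He also showed that the two deformation functors coincide if $X$ is smooth and proper and $H^1(\Of_X)$, $H^2(\Of_X)$ and $H^0(\wedge^2T_X)$ all vanish. The last condition fails for the varieties in the Theorem above, so his results do not decide whether they have noncommutative lifts over a ramified base. We answer this question for all homogeneous varieties of Picard number two when $p>3$, and for many others.

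\subsection{Noncommutative lifts}\label{lifts}

Let $X$ be a smooth projective variety over $k$. We use two notions of lift.

\begin{definition}
\begin{enumerate}
\item Let $(S,\fm)$ be a commutative Artinian local ring with residue field $k$. A \emph{lift} of $X$ over $S$ is a sheaf $\A$ of flat associative $S$-algebras on $X$, with an isomorphism $\A/\fm\A\cong\Of_X$. A lift over a complete discrete valuation ring with residue field $k$ is a compatible system of lifts over its Artinian quotients.
\item Let $R$ be such a discrete valuation ring, with uniformizer $\pi$, and let $\Ll$ be an ample line bundle on $X$. A \emph{graded lift} of $(X,\Ll)$ over $R$ is a graded $R$-algebra $A=\bigoplus_{m\geq0}A_m$, with $A_0=R$ and every $A_m$ free of finite rank, together with an injective homomorphism of graded algebras
$$
A/\pi A\longrightarrow\bigoplus_{m\geq0}H^0(X,\Ll^m)
$$
that is bijective in all large degrees.
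\end{enumerate}
\end{definition}

Let $L$ be the fraction field of $R$ and suppose that $A$ is Noetherian. The generic fibre of a graded lift is then the noncommutative projective scheme $\proj A_L$ of Artin and Zhang \cite{AZ}. This is the category of finitely generated graded right modules over $A_L=A\otimes_RL$, modulo the finite dimensional ones. One writes $\Of(m)$ for the image of the shifted module $A_L(m)$, and $H^i(\proj A_L,-)$ for $\Ext^i(\Of,-)$.

\subsection{Main results}\label{results}

For $r\geq1$, let $\zeta$ be a primitive $p^r$-th root of unity. Put $R=W(k)[\zeta]$, where $W(k)$ is the ring of Witt vectors.

\begin{thmx}\label{thmA}
Assume that $p>2$, and that $p>3$ if $G$ has a factor of type $G_2$. Let $X=G_k/P$ with $P$ as in \eqref{parabolic}, and suppose that the heights of $P$ take exactly two values, differing by $r$. Then $X$ has a lift over $R$. Moreover, for every ample line bundle $\Ll$, the pair $(X,\Ll)$ has a graded lift $A$ over $R$ such that:
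\begin{enumerate}
\item $A$ is a Noetherian domain, finite over its centre; and
\item $\proj A_L$ has finite homological dimension.
\end{enumerate}
In particular, for $p>3$, every projective homogeneous $G_k$-variety of Picard number two has a lift to characteristic zero, and a graded lift for each polarisation.
\end{thmx}

We deduce this from Theorem \ref{general}, which applies to the Frobenius pullback of any smooth projective family with connected fibres over a flag scheme.

Our second result explains why the root of unity is needed. For $1\leq a<c<n$ and $r\geq1$, put
$$
X^r_{a,c,n}=\{(U,U')\in\Gr(a,n)\times\Gr(c,n):\Fr^r(U)\subseteq U'\},
$$
where $\Fr$ is the Frobenius morphism. Up to isomorphism, these are all the varieties of unseparated flags of Picard number two for $\SL_n$. If $a=1$, then $X^r_{a,c,n}$ lifts to a scheme over $W(k)$, because the Frobenius morphism of projective space lifts. In all other cases we have the following.

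\begin{thmx}\label{thmB}
Assume that $p>2$ and $a\geq2$. Let $\A$ be a lift of $X^r_{a,c,n}$ over an Artinian local ring $S$, and let $\fa\subseteq S$ be an ideal such that $\A/\fa\A$ is commutative. Then
$$
p\in\fa^{\,p^{r-1}(p-1)}.
$$
The least absolute ramification index of a complete discrete valuation ring of characteristic zero over which $X^r_{a,c,n}$ has a lift is exactly $p^{r-1}(p-1)$.
\end{thmx}

The case $\fa=0$, $r=1$, $c=n-1$ recovers Theorem \ref{background} for odd $p$. Since $pR=(1-\zeta)^{p^{r-1}(p-1)}R$, Theorem \ref{thmA} shows that the exponent cannot be increased.

Finally, the cohomological pathologies of these varieties can survive in the generic fibre.

\begin{thmx}\label{thmC}
Let $p>2$. The eightfold $X^1_{2,4,5}$ carries a very ample line bundle for which the graded lift $A$ constructed in Theorem \ref{thmA} satisfies
$$
\dim_LH^6(\proj A_L,\Of(-1))=\binom{p+1}{4}.
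$$
Thus Kodaira vanishing fails for $\proj A_L$.
\end{thmx}

\subsection{General strategy}\label{strategy}

The proof of Theorem \ref{thmA} combines two properties of $\zeta$.

First, $\zeta\equiv1\pmod\pi$. Therefore the integral quantum flag variety with parameter $\zeta$ has the ordinary flag variety over $k$ as its special fibre, and finiteness properties can be checked there. This comparison rests on the work of Andersen, Polo and Wen \cite{APW}. It was applied to the homogeneous coordinate ring over a discrete valuation ring by Dupr\'e \cite[Section 4.8]{Dupre}, following Lunts and Rosenberg \cite{LuntsRos}, for parameters that are not roots of unity.

Secondly, $\zeta$ is a root of unity. Lusztig's quantum Frobenius homomorphism \cite{Lusztig1} therefore makes the quantum flag variety finite over the commutative one. Over a field, the centrality statement behind this is due to De Concini and Lyubashenko \cite{DL}, and the resulting sheaf of algebras was studied by Tanisaki \cite{Tanisaki}. Kumar and Littelmann \cite{KL} used the quantum Frobenius as a characteristic zero model of the Frobenius morphism of a flag variety. Section 2 is an integral version of these known constructions. We then realise $G_k/P$ as the pullback of a liftable flag bundle along $\Fr^r$, and form the same pullback along the quantum Frobenius.

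Theorem \ref{thmB} concerns arbitrary lifts, and its proof does not involve quantum groups. If $\fa^{p^{r-1}(p-1)}=0$ and $p\fm=0$, we show that $p^r$-th powers behave exactly as in a commutative ring. For $r=1$ and in equal characteristic, computations of this kind appear in the work of Bezrukavnikov and Kaledin \cite{BK}. The central subring that results is a relative of the ring of Witt vectors found by Stewart and Vologodsky \cite{SV} in the centre of a ring of differential operators. It lets us identify a noncommutative obstruction class with a commutative one. As in \cite{Zdanowicz}, the commutative class is then detected by representation theory.

\subsection{What remains open}

Theorem \ref{thmA} does not cover stabilisers with three or more distinct heights, and we do not know whether all of the corresponding varieties lift. Our construction cannot be iterated, because the target of the quantum Frobenius is commutative. We also do not treat $p=2$, or $p=3$ in type $G_2$.

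\subsection{Structure of the paper}

Section 2 constructs a sheaf of algebras on a flag scheme that lifts the Frobenius pushforward of the structure sheaf. Section 3 pulls this sheaf back and proves Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections 4 and 5 respectively.

\subsection{Conventions and notation}

From now on $p$ is odd, and $p>3$ if $G$ has a factor of type $G_2$. We fix $r\geq1$ and put
$$
\ell=p^r,\qquad \varphi=p^{r-1}(p-1),\qquad R=W(k)[\zeta],\qquad \pi=1-\zeta.
$$
Note that $\varphi\geq2$. Subscripts $k$ and $L$ denote base change from $R$.

We regard $G$ as a split group over $\Z$. For a set $I$ of simple roots, put $P^I=\bigcap_{\alpha\in I}P^\alpha$. The Picard group of $G/P^I$ is the lattice spanned by the fundamental weights $\varpi_\alpha$ with $\alpha\in I$. We write $\Of(\lambda)$ for the line bundle attached to $\lambda$, with signs chosen so that it is globally generated for dominant $\lambda$.

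For a $k$-variety defined over $\mathbb{F}_p$, the symbol $\Fr$ denotes its $k$-linear Frobenius endomorphism. In Section 4 it denotes the absolute Frobenius instead. The two give the same pullback on vector bundles defined over $\mathbb{F}_p$.

\section{The quantum Frobenius morphism of a flag scheme}

\subsection{Weyl modules}\label{Weyl}

Let $\bU$ be Lusztig's divided power form of the quantized enveloping algebra of $G$, specialised along $\Z[v,v^{-1}]\to R$, $v\mapsto\zeta$. We write $E_i^{(m)}$, $F_i^{(m)}$, $K_i^{\pm1}$ for its generators. We put $\zeta_i=\zeta^{d_i}$, where the $d_i$ symmetrise the Cartan matrix. All $\bU$-modules below are integrable and of type $\mathbf 1$.

For a dominant weight $\lambda$, let $V(\lambda)$ be the Weyl module of $\bU$ and let $\overline V(\lambda)$ be the Weyl module of $G_R$. In both cases $v_\lambda$ denotes the highest weight generator. We use the following standard facts. For the first two see \cite[Sections 1 and 3]{APW} and \cite[Chapter 31]{Lusztig2}, and for the third see \cite[Section 8]{Lusztig1}.

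\begin{enumerate}
\item[(W1)] $V(\lambda)$ is free of finite rank over $R$. If a vector $x$ in a $\bU$-module $N$ has weight $\lambda$ and is killed by all $E_i^{(m)}$ with $m>0$, then there is a unique homomorphism $V(\lambda)\to N$ sending $v_\lambda$ to $x$.
\item[(W2)] If $N$ is a $\bU$-module, then $N/\pi N$ is a $G_k$-module, compatibly with tensor products. The module $V(\lambda)/\pi V(\lambda)$ is the Weyl module $\overline V(\lambda)_k$.
\item[(W3)] There is a tensor functor $M\mapsto M^{[\ell]}$ from $G_R$-modules to $\bU$-modules. It preserves the underlying $R$-module and multiplies weights by $\ell$. The element $E_i^{(m)}$ acts on $M^{[\ell]}$ as the classical divided power $e_i^{(m/\ell)}$ if $\ell\mid m$, and as zero otherwise. The same holds for $F_i^{(m)}$.
\end{enumerate}

By the formulas in (W3), the reduction of $M^{[\ell]}$ modulo $\pi$ is $M_k$, with $G_k$ acting through $\Fr^r$.

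\begin{lem}
For a $G_R$-module $M$ and a $\bU$-module $N$, the flip $M^{[\ell]}\otimes N\to N\otimes M^{[\ell]}$ is $\bU$-linear.
\end{lem}

\begin{proof}
We have
$$
\Delta(E_i^{(m)})=\sum_{s+t=m}\zeta_i^{st}E_i^{(s)}K_i^t\otimes E_i^{(t)}.
$$
On $N\otimes M^{[\ell]}$, only the terms with $\ell\mid t$ contribute. For these, $\zeta_i^{st}=1$ and $K_i^t$ acts trivially on $N$. On $M^{[\ell]}\otimes N$, only the terms with $\ell\mid s$ contribute. Again $\zeta_i^{st}=1$, and $K_i$ acts trivially on $M^{[\ell]}$. So in both cases $E_i^{(m)}$ acts as $\sum E_i^{(s)}\otimes E_i^{(t)}$, which commutes with the flip. The argument for $F_i^{(m)}$ is the same, and the flip preserves weights.
\end{proof}

\subsection{Coordinate rings}\label{rings}

Fix a non-empty set $I$ of simple roots and put $Z=(G/P^I)_R$. Let $\Lambda$ be its Picard group and let $\Lambda^+\subset\Lambda$ be the set of dominant weights. Define
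$$
H=\bigoplus_{\lambda\in\Lambda^+}H(\lambda),\quad H(\lambda)=V(\lambda)^*,\qquad
C=\bigoplus_{\nu\in\Lambda^+}C(\nu),\quad C(\nu)=\overline V(\nu)^*,
$$
where $*$ denotes the $R$-linear dual. We put $H(\lambda)=C(\lambda)=0$ for $\lambda\in\Lambda\setminus\Lambda^+$.

The multiplication of $H$ is dual to the homomorphisms $V(\lambda+\lambda')\to V(\lambda)\otimes V(\lambda')$ sending $v_{\lambda+\lambda'}$ to $v_\lambda\otimes v_{\lambda'}$. It is associative by the uniqueness in (W1). The multiplication of $C$ is defined in the same way.

Sending $\xi\in C(\nu)$ to the function $x\mapsto\xi(xv_\nu)$ on $G_R$ identifies $C$ with $\bigoplus_\nu H^0(Z,\Of(\nu))$, and the same is true over $k$; see \cite[II.2 and II.8]{Jantzen}. Hence (W2) gives isomorphisms of graded rings
\begin{equation}\label{reduction}
H/\pi H\cong C/\pi C\cong\bigoplus_{\lambda\in\Lambda}H^0(Z_k,\Of(\lambda)).
\end{equation}

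\begin{prop}
There is an $R$-algebra homomorphism $\Phi:C\to H$ with central image, which maps $C(\nu)$ into $H(\ell\nu)$ and reduces modulo $\pi$ to pullback along $\Fr^r:Z_k\to Z_k$.
\end{prop}

\begin{proof}
By (W1) and (W3), there is a homomorphism $V(\ell\nu)\to\overline V(\nu)^{[\ell]}$ sending $v_{\ell\nu}$ to $v_\nu$. Let $\Phi$ be its dual on $C(\nu)$.

The maps $\xi\otimes\xi'\mapsto\Phi(\xi\xi')$ and $\xi\otimes\xi'\mapsto\Phi(\xi)\Phi(\xi')$ are dual to two homomorphisms
$$
V(\ell\nu+\ell\nu')\to\overline V(\nu)^{[\ell]}\otimes\overline V(\nu')^{[\ell]}.
$$
These agree on the generator, so $\Phi$ is multiplicative.

Similarly, left and right multiplication of $H(\lambda)$ by $\Phi(C(\nu))$ are dual to homomorphisms from $V(\lambda+\ell\nu)$ to $\overline V(\nu)^{[\ell]}\otimes V(\lambda)$ and to $V(\lambda)\otimes\overline V(\nu)^{[\ell]}$. The images of the generator differ by the flip. By Lemma \ref{Weyl}, the homomorphisms themselves differ by the flip. So the image of $\Phi$ is central.

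Finally, modulo $\pi$ the element $\Phi(\xi)$ is the function $x\mapsto\xi(\Fr^r(x)v_\nu)$ on $G_k$, which is the pullback of $\xi$.
\end{proof}

\subsection{The sheaves $\T_\lambda$}\label{sheaves}

We will repeatedly use the fact that every closed point of a proper $R$-scheme lies in its special fibre. Consequently a map of coherent sheaves on such a scheme is surjective if it is surjective modulo $\pi$. Likewise an $R$-flat coherent sheaf is locally free if its restriction to the special fibre is.

\begin{prop}
There is a sheaf of $\Lambda$-graded $\Of_Z$-algebras $\bigoplus_{\lambda\in\Lambda}\T_\lambda$ with the following properties.
\begin{enumerate}
\item Each $\T_\lambda$ is locally free of finite rank, and $\bigoplus_\lambda\T_\lambda/\pi\T_\lambda\cong\bigoplus_\lambda\Fr^r_*\Of_{Z_k}(\lambda)$ as graded algebras.
\item The multiplication maps $\T_\lambda\otimes\T_{\lambda'}\to\T_{\lambda+\lambda'}$ are surjective.
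\item There is an algebra homomorphism $\bigoplus_\nu\Of_Z(\nu)\to\bigoplus_\lambda\T_\lambda$ with central image, which induces isomorphisms $\T_\lambda\otimes\Of_Z(\nu)\cong\T_{\lambda+\ell\nu}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an ample $\mu\in\Lambda$ and put $C_\mu=\bigoplus_{m\geq0}C(m\mu)$, so that $Z=\Proj C_\mu$. Through $\Phi$, the space
$$
M_\lambda=\bigoplus_{m\geq0}H(\lambda+m\ell\mu)
$$
is a graded $C_\mu$-module. By \eqref{reduction}, Proposition \ref{rings} and the projection formula,
$$
M_\lambda/\pi M_\lambda\cong\bigoplus_{m\geq0}H^0\big(Z_k,\Fr^r_*\Of(\lambda)\otimes\Of(m\mu)\big).
$$
This is a finitely generated module. By Nakayama's lemma in each degree, $M_\lambda$ is finitely generated too.

Let $\T_\lambda$ be the associated coherent sheaf. It is $R$-flat, and its reduction is $\Fr^r_*\Of(\lambda)$. The reduction is locally free because $Z_k$ is smooth, so $\T_\lambda$ is locally free.

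For a homogeneous $\xi\in C_\mu$ of positive degree, the sections of $\T_\lambda$ over $D_+(\xi)$ form the degree $\lambda$ part of the central localisation $H[\Phi(\xi)^{-1}]$. This defines the algebra structure and proves (1). The homomorphism in (3) is given by $C[\xi^{-1}]\to H[\Phi(\xi)^{-1}]$.

Modulo $\pi$, the maps in (2) are surjective because $\Fr^r$ is affine, and those in (3) are the isomorphisms of the projection formula. Since all the sheaves are locally free, (2) and (3) follow.
\end{proof}

\section{Lifting Frobenius pullbacks}

\subsection{Frobenius pullbacks}\label{pullbacks}

Keep the flag scheme $Z$ of Section \ref{rings}. Let $f:Y\to Z$ be a smooth projective morphism with geometrically connected fibres.

\begin{definition}
The \emph{Frobenius pullback} of $Y$ is the fibre product
$$
X=Y_k\times_{Z_k,\,\Fr^r}Z_k.
$$
We denote its projections by $g:X\to Y_k$ and $h:X\to Z_k$, so that $f\circ g=\Fr^r\circ h$.
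\end{definition}

The morphism $h$ is smooth and projective with connected fibres, so $X$ is a smooth projective variety. The morphism $g$ is finite and flat, and it is a homeomorphism.

\subsection{Construction of the lifts}\label{general}

\begin{thm}
The Frobenius pullback $X$ has a lift over $R$.

Suppose moreover that $\lambda\in\Lambda$, that $\M$ is a line bundle on $Y$, and that $\Ll=h^*\Of(\lambda)\otimes g^*\M_k$ is ample. Put
$$
\B_m=f^*\T_{m\lambda}\otimes\M^m\quad(m\in\Z),\qquad A=\bigoplus_{m\geq0}H^0(Y,\B_m).
$$
Then:
\begin{enumerate}
\item $A$ is a graded lift of $(X,\Ll)$, and it is a Noetherian domain finite over its centre;
\item $H^i(\proj A_L,\Of(m))\cong H^i(Y,\B_m)\otimes_RL$ for all $i$ and $m$; and
\item $\proj A_L$ has finite homological dimension.
\end{enumerate}
\end{thm}

\begin{proof}
Pushforward along the affine morphism $\Fr^r$ commutes with base change. So $\B_0=f^*\T_0$ is a locally free sheaf of $\Of_Y$-algebras with reduction $g_*\Of_X$. Since $g$ is a homeomorphism, the sheaves $\B_0/\pi^j\B_0$ form a lift of $X$ over $R$.

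(1) In the same way, $\bigoplus_m\B_m$ is a sheaf of graded algebras with locally free components, and
\begin{equation}\label{Bmodpi}
\bigoplus_m\B_m/\pi\B_m\cong\bigoplus_mg_*\Ll^m.
\end{equation}
Put $\Nn=f^*\Of(\lambda)\otimes\M^\ell$. Then $g^*\Nn_k\cong\Ll^\ell$. As $g$ is finite and surjective, $\Nn_k$ is ample, and hence so is $\Nn$. By Proposition \ref{sheaves}(3), the algebra $\bigoplus_j\Nn^j$ maps to the centre of $\bigoplus_m\B_m$, and multiplication gives isomorphisms
\begin{equation}\label{periodic}
\B_m\otimes\Nn^j\cong\B_{m+j\ell}.
\end{equation}
It follows that
$$
A=\bigoplus_{m=0}^{\ell-1}\ \bigoplus_{j\geq0}H^0(Y,\B_m\otimes\Nn^j)
$$
is a finite module over the finitely generated $R$-algebra $\bigoplus_{j\geq0}H^0(Y,\Nn^j)$, which acts centrally. So $A$ is Noetherian and finite over its centre.

Each $A_m$ is finitely generated and torsion-free over $R$, hence free. By \eqref{Bmodpi} there is an exact sequence
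$$
0\to A_m/\pi A_m\to H^0(X,\Ll^m)\to H^1(Y,\B_m).
$$
Taking $m=0$ shows that $A_0=R$. For large $m$ the last term vanishes, by \eqref{periodic} and Serre vanishing. Thus $A$ is a graded lift. The ring $A/\pi A$ embeds in a domain, and every non-zero element of $A$ is a power of $\pi$ times an element outside $\pi A$. Hence $A$ is a domain.

(2) Let $\mathbf C$ be the category of coherent right $\B_{0,L}$-modules on $Y_L$. By Proposition \ref{sheaves}(2), the algebra $\bigoplus_m\B_m$ is strongly graded. So $\B_m\otimes_{\B_0}\B_{m'}\cong\B_{m+m'}$, and $s=-\otimes_{\B_0}\B_1$ is an autoequivalence of $\mathbf C$. By \eqref{periodic} we have $s^\ell\cong-\otimes\Nn$.

The category $\mathbf C$ is Noetherian and has finite dimensional $\Hom$ spaces. Serre's theorems for $\Nn$ give two further properties:
\begin{itemize}
\item every object is a quotient of a finite sum of objects $s^{-m}\B_{0,L}$ with $m>0$;
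\item every epimorphism becomes surjective on global sections after applying $s^m$, for all large $m$.
\end{itemize}
Under these hypotheses, \cite[Theorem 4.5]{AZ} gives an equivalence $\mathbf C\simeq\proj A_L$ taking $\B_{m,L}$ to $\Of(m)$. Since $\Ext^i_{\B_{0,L}}(\B_{0,L},-)=H^i(Y_L,-)$, this proves (2).

(3) Let $d=\dim X$ and let $y$ be a closed point of $Y$. The stalk $\B_{0,y}$ is finite over $\Of_{Y,y}$. So it is Noetherian, and $\pi$ is a central regular element of its Jacobson radical. Its quotient by $\pi$ is the regular local ring $\Of_{X,g^{-1}(y)}$. By \cite[Theorem 7.3.7]{MR}, the ring $\B_{0,y}$ has global dimension $d+1$.

Every stalk of $\B_{0,L}$ is a central localisation of such a ring. Hence the local Ext sheaves between objects of $\mathbf C$ vanish in degrees above $d+1$. By the local-to-global spectral sequence, the Ext groups vanish in degrees above $2d+1$.
\end{proof}

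\begin{remark}
The Theorem also applies to varieties that are not homogeneous. Let $Y$ be the blow-up of the diagonal of $Z\times_RZ$, and let $f$ be the first projection. Blowing up commutes with flat base change, so $X$ is the blow-up of the graph of $\Fr^r$ in $Z_k\times Z_k$. For $r=1$ this is the construction used by Achinger and Zdanowicz \cite{AchZd} to produce non-liftable rational varieties.
\end{remark}

\subsection{Varieties of unseparated flags}\label{homogeneous}

\begin{lem}
Let $I$ and $J$ be disjoint non-empty sets of simple roots. Let $X$ be the Frobenius pullback of $Y=(G/P^{I\cup J})_R$ over $Z=(G/P^I)_R$. Then
$$
X\cong G_k/(P^I\cap G_rP^J).
$$
Every line bundle on $X$ has the form $h^*\Of(\lambda)\otimes g^*\M_k$, with $\lambda\in\Lambda$ and $\M$ a line bundle on $Y$.
\end{lem}

\begin{proof}
Let $G_k$ act on $Z_k$ in the usual way and on $Y_k$ through $\Fr^r$. This defines an action on $X$. It is transitive on $k$-points, because $g$ is an equivariant bijection. The scheme-theoretic stabiliser of the base point is
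$$
P^I\cap(\Fr^r)^{-1}(P^I\cap P^J)=P^I\cap G_rP^J.
$$
The orbit map from the quotient by this subgroup is a surjective immersion into the reduced scheme $X$, so it is an isomorphism.

The morphism $h$ is a Zariski locally trivial bundle with fibre $P^I/P^{I\cup J}$. The Picard group of this fibre is generated by the restrictions of the $g^*\Of(\varpi_\alpha)$ with $\alpha\in J$. A line bundle that is trivial on the fibres of $h$ is pulled back from $Z_k$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let the heights be $s$ on $I\subset\Sigma$ and $s+r$ on $J=\Sigma\setminus I$. Then $P$ is the preimage of $P^I\cap G_rP^J$ under the faithfully flat homomorphism $\Fr^s$. Hence $G_k/P\cong G_k/(P^I\cap G_rP^J)$. Now apply the Lemma and Theorem \ref{general}.

For the last sentence, suppose that $p>3$. Then every stabiliser is conjugate to a subgroup of the form \eqref{parabolic}. In Picard number two, either there are exactly two heights, or $X$ is an ordinary flag variety and lifts commutatively with all its line bundles.
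\end{proof}

\section{A lower bound for the ramification}

In this Section, $(S,\fm)$ is a commutative Artinian local ring with residue field $k$.

\subsection{Generalities on lifts}\label{generalities}

Let $\A$ be a lift of a smooth variety $X$ over $S$. A \emph{lift} of a vector bundle $\E$ to $\A$ is a locally free right $\A$-module whose reduction modulo $\fm$ is isomorphic to $\E$.

Let $\fb\subset S$ be an ideal with $\fb\fm=0$. By flatness $\fb\A\cong\fb\otimes_k\Of_X$, so there is an exact sequence of sheaves of groups
$$
1\to1+M_b(\fb\otimes_k\Of_X)\to\GL_b(\A)\to\GL_b(\A/\fb\A)\to1.
$$
The usual obstruction theory therefore applies. A lift of $\E$ to $\A/\fb\A$ extends to $\A$ if and only if a class in $\fb\otimes H^2(X,\sEnd\,\E)$ vanishes. This class is represented by the coboundary of any lift of the transition matrices. The group $\fb\otimes H^1(X,\sEnd\,\E)$ acts transitively on the isomorphism classes of extensions.

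By induction on the length of $S$, a lift of $\E$ exists if $H^2(\sEnd\,\E)=0$. It is unique up to isomorphism if $H^1(\sEnd\,\E)=0$.

\begin{lem}
Let $h:X\to X'$ be a morphism of varieties. Let $\F$ be a sheaf of flat $S$-modules on $X$ with $R^1h_*(\F/\fm\F)=0$. Then $h_*\F$ is $S$-flat, and $N\otimes_Sh_*\F\cong h_*(N\otimes_S\F)$ for every finitely generated $S$-module $N$.
\end{lem}

\begin{proof}
By induction on the length of $N$, we have $R^1h_*(N\otimes\F)=0$. So the functor $N\mapsto h_*(N\otimes\F)$ is exact. Applying it to a finite presentation of $N$ identifies it with $N\mapsto N\otimes h_*\F$. The latter functor is therefore exact too.
\end{proof}

\subsection{Powers in almost commutative algebras}\label{powers}

For $j\geq1$, define a polynomial with integer coefficients by
$$
\sigma_j(x,y)=\sum_{i=1}^{p-1}\frac1p\binom pi\,x^{ip^{j-1}}y^{(p-i)p^{j-1}}.
$$

\begin{lem}
Let $\fa\subset S$ be an ideal with $p\in\fa$, $p\fa=0$ and $\fa^\varphi=0$. Let $D$ be an $S$-algebra such that $D/\fa D$ is commutative. Then, for all $x,y\in D$:
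\begin{enumerate}
\item $x^\ell$ is central;
\item $(x+y)^\ell=x^\ell+y^\ell+p\,\sigma_r(x,y)$; and
\item if $x\equiv y\pmod{\fa D}$, then $x^\ell=y^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses give $p^2=0$ and $p[D,D]=0$. In particular $pD$ is central. Consider the $S$-subalgebras
$$
D_j=\{x\in D:[x,D]\subseteq\fa^{p^j}D\}.
$$
Then $D_0=D$, and $D_r$ is the centre of $D$.

(1) Let $x\in D_j$. Left multiplication by $x$ is the sum of right multiplication by $x$ and $\ad x$. These operators commute, and $p\ad x=0$. The binomial theorem therefore gives $\ad(x^p)=(\ad x)^p$. As $\ad x$ is $S$-linear, we get $x^p\in D_{j+1}$. Hence $x^{p^j}\in D_j$ for every $x\in D$. The case $j=r$ is (1).

(2) By Jacobson's formula \cite[V.7]{Jacobson}, in $\Z\langle x,y\rangle$ we have
\begin{equation}\label{Jac}
(x+y)^p=x^p+y^p+J(x,y)+p\,w(x,y),
\end{equation}
where $J$ is a homogeneous Lie polynomial of degree $p$. Every monomial of $w$ involves both variables, and the image of $w$ in $\Z[x,y]$ is $\sigma_1$. So $pw(x,y)=p\sigma_1(x,y)$ for all $x,y\in D$.

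The polynomial $J$ is an integer combination of terms $\ad z_1\cdots\ad z_{p-1}(z_p)$ with each $z_i\in\{x,y\}$. Therefore
\begin{equation}\label{Jbound}
J(D_j,D_j)\subseteq\fa^{(p-1)p^j}D.
\end{equation}

We prove by induction on $j\geq1$ that
\begin{equation}\label{induction}
(x+y)^{p^j}=x^{p^j}+y^{p^j}+p\,\sigma_j(x,y)+u_j,\qquad u_j\in\fa^{(p-1)p^{j-1}}D.
\end{equation}
The case $j=1$ follows from \eqref{Jac} and \eqref{Jbound}.

Assume \eqref{induction} for $j$, and put $z=x^{p^j}+y^{p^j}$. Every term of \eqref{induction} other than $u_j$ lies in $D_j$, so $u_j\in D_j$ as well. The element $p\sigma_j(x,y)$ is central and $p^2=0$, so it does not contribute to the $p$-th power. Thus
$$
(x+y)^{p^{j+1}}=(z+u_j)^p=z^p+u_j^p+J(z,u_j)+p\,w(z,u_j).
$$
The last term lies in $p\fa D=0$. Both $u_j^p$ and $J(z,u_j)$ lie in $\fa^{(p-1)p^j}D$. Moreover
$$
z^p=x^{p^{j+1}}+y^{p^{j+1}}+p\,\sigma_{j+1}(x,y)+J(x^{p^j},y^{p^j}),
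$$
and the last term here lies in the same ideal, by \eqref{Jbound}. This completes the induction. Since $\fa^\varphi=0$, we have $u_r=0$, which is (2).

(3) Write $y=x+z$ with $z\in\fa D$. Then $z^\ell=0$ and $p\sigma_r(x,z)=0$, so (2) gives $y^\ell=x^\ell$.
\end{proof}

\subsection{Comparison of obstructions}\label{comparison}

Let $Z_0$ be a smooth variety over $k$.

\begin{definition}
A triple $(S,\fa,\B)$ is \emph{admissible} if:
\begin{itemize}
\item $p\neq0$ and $p\fm=0$ in $S$;
\item $\fa$ is an ideal with $p\in\fa\subseteq\fm$ and $\fa^\varphi=0$; and
\item $\B$ is a lift of $Z_0$ over $S$ such that $\B/\fa\B$ is commutative.
\end{itemize}
\end{definition}

For example, a commutative lift over $W_2(k)$ gives an admissible triple with $\fa=(p)$.

\begin{prop}
Let $\E$ be a vector bundle on $Z_0$, and suppose that
$$
H^1(Z_0,T_{Z_0})=0,\qquad H^1(Z_0,\sEnd(\Fr^{r*}\E))=0.
$$
If $\Fr^{r*}\E$ lifts to $\B$ for one admissible triple $(S,\fa,\B)$, then it does so for every admissible triple.
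\end{prop}

\begin{proof}
Fix an admissible triple and write $\Of=\Of_{Z_0}$. We construct a central subring of $\B$ that does not depend on the triple, and then compute the obstruction inside it.

The ring $S/\fa$ has characteristic $p$ and perfect residue field, so it is a $k$-algebra. The sheaf $\B/\fa\B$ is the structure sheaf of a flat deformation of $Z_0$ over $S/\fa$. This deformation is trivial, because $H^1(T_{Z_0})=0$. Hence the reduction map $\B/\fa\B\to\Of$ has a section $\iota$ which is a homomorphism of sheaves of rings.

For a local section $x$ of $\Of$, let $\tau(x)$ be the $\ell$-th power of any local lift of $\iota(x)$ to $\B$. By Lemma \ref{powers}, this is a well-defined central section of $\B$. Since $pS\cong k$ and $\B$ is flat, multiplication by $p$ induces an isomorphism $\Of\cong p\B$. Define
$$
\theta:\Of\times\Of\to\B,\qquad\theta(x,y)=\tau(x)+py,
$$
and let $\C$ be its image. The sections of $\C$ are central in $\B$. The map $\theta$ is injective, because $\theta(x,y)$ reduces to $x^\ell$ modulo $\fm$ and $Z_0$ is reduced.

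We have $\theta(1,0)=1$, and $\theta(-x,-y)=-\theta(x,y)$ because $\ell$ is odd. Lemma \ref{powers}(2) and the identity $\tau(x^2)=\tau(x)^2$ give
\begin{align*}
\theta(x,y)+\theta(x',y')&=\theta\big(x+x',\,y+y'-\sigma_r(x,x')\big),\\
\theta(x,y)^2&=\theta(x^2,\,2x^\ell y).
\end{align*}
Commuting elements satisfy $2uu'=(u+u')^2-u^2-u'^2$, and $2$ is invertible in $\Z/p^2$. So $\C$ is a subsheaf of rings of $\B$. Moreover the ring structure induced on $\Of\times\Of$ is determined by the displayed formulas, and so does not depend on the triple.

The map $\theta(x,y)\mapsto x$ is a surjective ring homomorphism $\C\to\Of$, with square-zero kernel $p\B$. We obtain a ring homomorphism
$$
\Of\cong\C/p\B\longrightarrow\B/p\B,
$$
whose reduction modulo $\fm$ is $x\mapsto x^\ell$. Thus $\overline\E=\E\otimes_\Of\B/p\B$ is a lift of $\Fr^{r*}\E$ to $\B/p\B$. By our second hypothesis it is the only one, up to isomorphism. Therefore $\Fr^{r*}\E$ lifts to $\B$ if and only if $\overline\E$ extends to $\B$.

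Choose transition matrices $t_{ij}$ for $\E$ on an affine cover. Apply $\theta(-,0)$ to their entries. This gives invertible matrices $\tilde t_{ij}$ over $\C$, which lift the transition matrices of $\overline\E$. The obstruction to extending $\overline\E$ is the class in $H^2(Z_0,\sEnd(\Fr^{r*}\E))$ of the cocycle $(c_{ijm})$ defined by
$$
\tilde t_{ij}\,\tilde t_{jm}\,\tilde t_{im}^{-1}=1+\theta(0,c_{ijm}).
$$
This cocycle is computed entirely within the ring $\C\cong\Of\times\Of$. It is therefore the same for all admissible triples.
\end{proof}

\subsection{Grassmannians}\label{Grassmannians}

Now let $Z_0=\Gr(a,n)$ over $k$, with tautological sequence
$$
0\to\K\to\Of^n\to\Q\to0.
$$
Put $b=n-a$, the rank of $\Q$. We have $H^1(Z_0,T_{Z_0})=0$ by \cite{Demazure}. For $r=1$ the next result is essentially contained in \cite{Zdanowicz}.

\begin{lem}
Suppose that $a,b\geq2$. Then:
\begin{enumerate}
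\item $H^1(Z_0,\sEnd(\Fr^{r*}\Q))=0$; and
\item $\Fr^{r*}\Q$ does not lift to a vector bundle on the Grassmannian over $W_2(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\Hom(k^n,k^b)$, and let $M^\circ\subset M$ be the open subset of surjections. Then $M^\circ\to Z_0$ is a $\GL_b$-torsor. The bundle $\Fr^{r*}\Q$ is associated with the $r$-th Frobenius twist $N$ of the standard representation. The module $N$ is simple, with weights $\ell\varepsilon_1,\dots,\ell\varepsilon_b$.

The complement of $M^\circ$ has codimension $a+1\geq3$. Hence
\begin{equation}\label{Stiefel}
H^0(M^\circ,\Of)=k[M],\qquad H^1(M^\circ,\Of)=0.
\end{equation}

(1) By \eqref{Stiefel} and the descent spectral sequence,
$$
H^1(Z_0,\sEnd(\Fr^{r*}\Q))\cong H^1(\GL_b,k[M]\otimes\End N).
$$
Only the invariants of the central torus of $\GL_b$ contribute to the right hand side, and these form $\End N$. So the group is $\Ext^1_{\GL_b}(N,N)$. It vanishes because a simple module over a reductive group has no self-extensions \cite[II.2.12]{Jantzen}.

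(2) Suppose that a lift exists. Pull it back to $M^\circ_{W_2(k)}$ and take global sections. By \eqref{Stiefel} and Lemma \ref{generalities}, the result is a representation of $\GL_b$ over $W_2(k)$, which is flat and has reduction $k[M]\otimes N$. Let $\widetilde N$ be its direct summand of weight $\ell$ for the central torus. Then $\widetilde N$ is free over $W_2(k)$ and reduces to $N$. In particular it has the same weights as $N$.

Let $x$ generate the weight space of $\widetilde N$ of weight $\ell\varepsilon_1$. Let $e^{(j)}$ and $f^{(j)}$ be the divided powers attached to the root $\varepsilon_1-\varepsilon_2$, and put $m=p^{r-1}$. For weight reasons, $e^{(j)}x=0$ for all $j>0$, and $f^{(m)}x=0$. Hence
$$
0=e^{(m)}f^{(m)}x=\binom{p^r}{p^{r-1}}x.
$$
This binomial coefficient has $p$-adic valuation $1$, so it is non-zero in $W_2(k)$. This is a contradiction.
\end{proof}

\subsection{The bound}

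\begin{proof}[Proof of Theorem \ref{thmB}]
Put $X=X^r_{a,c,n}$, and suppose that $p\notin\fa^\varphi$. Then $\fa\subseteq\fm$. Since $1+\fm$ consists of units, we also have $p\notin\fa^\varphi+p\fm$. Replace $S$ by $S/(\fa^\varphi+p\fm)$, replace $\A$ by its base change, and replace $\fa$ by the image of $\fa+pS$. Because $\varphi\geq2$, we now have
$$
p\neq0,\qquad p\fm=0,\qquad p\in\fa\subseteq\fm,\qquad\fa^\varphi=0.
$$

The first projection $h:X\to Z_0=\Gr(a,n)$ is the Grassmann bundle of quotients of $\Fr^{r*}\Q$ of rank $n-c$. Let $\Uu$ be the universal quotient. As for any Grassmann bundle,
$$
Rh_*\Of_X=\Of_{Z_0},\qquad Rh_*\Uu=\Fr^{r*}\Q,\qquad Rh_*\sEnd\,\Uu=\Of_{Z_0}.
$$

By the first formula and Lemma \ref{generalities}, the sheaf $\B=h_*\A$ is a lift of $Z_0$. The same Lemma gives $\B/\fa\B=h_*(\A/\fa\A)$, which is commutative. So $(S,\fa,\B)$ is admissible.

By the third formula, $H^2(X,\sEnd\,\Uu)=H^2(Z_0,\Of_{Z_0})=0$. Hence $\Uu$ has a lift $\widetilde\Uu$ to $\A$. By the second formula and Lemma \ref{generalities}, the $\B$-module $h_*\widetilde\Uu$ is $S$-flat and has reduction $\Fr^{r*}\Q$. Since $\fm$ is nilpotent, any lift of a local basis of the reduction is a local basis of $h_*\widetilde\Uu$. Thus $\Fr^{r*}\Q$ lifts to $\B$.

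We have $a\geq2$ and $n-a\geq2$. By Lemma \ref{Grassmannians}(1) and Proposition \ref{comparison}, the bundle $\Fr^{r*}\Q$ also lifts to the Grassmannian over $W_2(k)$. This contradicts Lemma \ref{Grassmannians}(2). Hence $p\in\fa^\varphi$.

Now suppose that $X$ has a lift over a complete discrete valuation ring with maximal ideal $\mathfrak n$ and absolute ramification index $e$. Apply what we have just proved to the quotient by $\mathfrak n^{e+1}$, taking $\fa$ to be the maximal ideal. Since $p\neq0$ in this quotient, we obtain $e\geq\varphi$. On the other hand, $X$ is the Frobenius pullback of a two-step flag scheme over a Grassmannian. So by Theorem \ref{general} it has a lift over $R$, whose ramification index is $\varphi$.
\end{proof}

\section{Failure of Kodaira vanishing in characteristic zero}

\subsection{A computation on the special fibre}\label{computation}

Take $r=1$, $Z_0=\Gr(2,5)$ and $X=X^1_{2,4,5}$. Then $h:X\to Z_0$ is the $\PP^2$-bundle of rank one quotients of $\Fr^*\Q$, and $\dim X=8$. The universal quotient $\Of_X(1)$ is the pullback of the ample generator of $\Gr(4,5)$. Since $X$ is a closed subscheme of $\Gr(2,5)\times\Gr(4,5)$, the line bundle
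$$
\Ll=h^*\Of_{Z_0}(1)\otimes\Of_X(4)
$$
is very ample.

Non-vanishing results for bundles of this type are known from \cite{LR} and \cite{Totaro}. To pass to the generic fibre we also need vanishing in the neighbouring degrees, so we compute the cohomology in all degrees.

\begin{lem}
We have $H^i(X,\Ll^{-1})=0$ for $i\notin\{6,8\}$, and $\dim_kH^6(X,\Ll^{-1})=\binom{p+1}4$.
\end{lem}

\begin{proof}
The canonical bundle of $X$ is $h^*\Of(p-5)\otimes\Of_X(-3)$. Put $t=p-4$, so that $-1\leq t<p$. Serre duality gives
$$
H^{8-i}(X,\Ll^{-1})^*\cong H^i\big(Z_0,(\Fr^*\Q)(t)\big).
$$
The bundle $\Of_{Z_0}(t)$ has no higher cohomology. So for $i\geq1$, the tautological sequence gives
$$
H^i\big(Z_0,(\Fr^*\Q)(t)\big)\cong H^{i+1}\big(Z_0,(\Fr^*\K)(t)\big).
$$
It remains to show that $(\Fr^*\K)(t)$ has cohomology only in degree $3$, of dimension $\binom{p+1}4$.

We may compute this cohomology after pulling back to the flag variety of lines $\K_1\subset\K$, which is a $\PP^1$-bundle over $Z_0$. Put $\K_2=\K/\K_1$. The pullback of $\Of_{Z_0}(1)$ is $\K_1^{-1}\otimes\K_2^{-1}$, so on this flag variety we have an exact sequence
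\begin{equation}\label{filtration}
0\to\K_1^{4}\otimes\K_2^{-t}\to(\Fr^*\K)(t)\to\K_1^{-t}\otimes\K_2^{4}\to0.
\end{equation}
Let $\rho$ be the projection to the space $\PP^4$ of lines in $k^5$. It is the $\PP^3$-bundle of lines in $\V=\Of^5/\Of(-1)$. We have $\K_1=\rho^*\Of(-1)$, and $\K_2$ is the tautological line.

Consider the first term of \eqref{filtration}. If $t=-1$, then $R\rho_*\K_2^{-t}=0$. Otherwise $R\rho_*\K_2^{-t}=\mathrm{Sym}^t\V^\vee$. Since $t<p$, there is an exact sequence
$$
0\to\mathrm{Sym}^t\V^\vee\to\mathrm{Sym}^t(k^{5\vee})\otimes\Of\to\mathrm{Sym}^{t-1}(k^{5\vee})\otimes\Of(1)\to0,
$$
where the last term is zero if $t=0$. The bundles $\Of(-4)$ and $\Of(-3)$ on $\PP^4$ have no cohomology in any degree. So in both cases the first term of \eqref{filtration} has no cohomology.

For the last term of \eqref{filtration}, relative duality gives
$$
R\rho_*\K_2^4=\det\V[-3]=\Of(1)[-3].
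$$
So this term has cohomology only in degree $3$, where it is $H^0(\PP^4,\Of(t+1))$. That space has dimension $\binom{t+5}4=\binom{p+1}4$.
\end{proof}

\subsection{The generic fibre}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $Y$ be the flag scheme of type $(2,4)$ for $\SL_5$ over $R$, so that $X$ is its Frobenius pullback over $\Gr(2,5)$. Let $\B_m$ and $A$ be attached to $\Ll$ as in Theorem \ref{general}.

The sheaf $\B_{-1}$ is coherent and $R$-flat, with reduction $g_*\Ll^{-1}$. Hence $R\Gamma(Y,\B_{-1})$ is represented by a minimal complex of finite free $R$-modules, whose $i$-th term has rank $\dim_kH^i(X,\Ll^{-1})$. By Lemma \ref{computation}, this complex is concentrated in degrees $6$ and $8$, so its differentials vanish. Therefore $H^6(Y,\B_{-1})$ is free of rank $\binom{p+1}4$. The result now follows from Theorem \ref{general}(2).
\end{proof}

\begin{thebibliography}{99}

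\bibitem{AchZd} P. Achinger and M. Zdanowicz. Some elementary examples of non-liftable varieties. \emph{Proc. Amer. Math. Soc.} 145, 2017.

\bibitem{APW} H. H. Andersen, P. Polo and K. Wen. Representations of quantum algebras. \emph{Invent. Math.} 104, 1991.

\bibitem{AZ} M. Artin and J. J. Zhang. Noncommutative projective schemes. \emph{Adv. Math.} 109, 1994.

\bibitem{BK} R. Bezrukavnikov and D. Kaledin. Fedosov quantization in positive characteristic. \emph{J. Amer. Math. Soc.} 21, 2008.

\bibitem{DL} C. De Concini and V. Lyubashenko. Quantum function algebra at roots of 1. \emph{Adv. Math.} 108, 1994.

\bibitem{Demazure} M. Demazure. Automorphismes et d\'eformations des vari\'et\'es de Borel. \emph{Invent. Math.} 39, 1977.

\bibitem{Dupre} N. Dupr\'e. A Beilinson-Bernstein theorem for analytic quantum groups. arXiv preprint, 2018.

\bibitem{HL} W. Haboush and N. Lauritzen. Varieties of unseparated flags. In \emph{Linear algebraic groups and their representations}, Contemp. Math. 153, 1993.

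\bibitem{Jacobson} N. Jacobson. \emph{Lie algebras}. Interscience, 1962.

\bibitem{Jantzen} J. C. Jantzen. \emph{Representations of algebraic groups}, second edition. Amer. Math. Soc., 2003.

\bibitem{KL} S. Kumar and P. Littelmann. Algebraization of Frobenius splitting via quantum groups. \emph{Ann. of Math.} 155, 2002.

\bibitem{LR} N. Lauritzen and A. P. Rao. Elementary counterexamples to Kodaira vanishing in prime characteristic. \emph{Proc. Indian Acad. Sci. Math. Sci.} 107, 1997.

\bibitem{LuntsRos} V. A. Lunts and A. L. Rosenberg. Localization for quantum groups. \emph{Selecta Math.} 5, 1999.

\bibitem{Lusztig1} G. Lusztig. Quantum groups at roots of 1. \emph{Geom. Dedicata} 35, 1990.

\bibitem{Lusztig2} G. Lusztig. \emph{Introduction to quantum groups}. Birkh\"auser, 1993.

\bibitem{MR} J. C. McConnell and J. C. Robson. \emph{Noncommutative Noetherian rings}, revised edition. Amer. Math. Soc., 2001.

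\bibitem{Moore} S. A. Moore. The period map from commutative to noncommutative deformations. arXiv:2512.24347.

\bibitem{Sotto} N. Sotto. Equivariant deformation theory and deformations of homogeneous varieties. arXiv:2610.25590.

\bibitem{SV} A. Stewart and V. Vologodsky. On the center of the ring of differential operators on a smooth variety over $\Z/p^n\Z$. \emph{Compos. Math.} 149, 2013.

\bibitem{Tanisaki} T. Tanisaki. Differential operators on quantized flag manifolds at roots of unity. \emph{Adv. Math.} 230, 2012.

\bibitem{Totaro} B. Totaro. The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen-Macaulay. \emph{J. Algebraic Geom.} 28, 2019.

\bibitem{Wenzel} C. Wenzel. Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field. \emph{Trans. Amer. Math. Soc.} 337, 1993.

\bibitem{Zdanowicz} M. Zdanowicz. Arithmetically rigid schemes via deformation theory of equivariant vector bundles. \emph{Math. Z.} 297, 2021. Numbering as in arXiv:1810.10885.

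\end{thebibliography}

\end{document}
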